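# The multiscale entropy of Ising ferromagnets: exact thermodynamic fractal dimension, correlation geometry, and dynamical sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scaling laws describe how correlations are distributed among length scales near a phase transition. Much less is known about the distribution of entropy. Venegas-Aravena and Oliveira recently proposed phenomenological relations between a thermodynamic fractal dimension $D$, the correlation dimension $d_R$, and a sum of Lyapunov exponents. We give these quantities microscopic definitions and derive the relations rigorously. In any zero-field Ising ferromagnet, the entropy deficit of any set of spins is bounded above and below by spectral functions of their two-point correlation matrix. For the critical square lattice decimated to spacing $r$, the deficit per unit area is asymptotic to a positive constant times $r^{-16/7}$. Thus $D=4/d_R$, rather than $D\approx d_R$. We also determine the crossover on both sides of $T_c$, and find $D$ in all higher dimensions, conditionally on the existence of $\eta$ when $d=3$. For the stochastic localization flow of the planar model, the excess Lyapunov sum scales as $-r^{-D}$, while the mean amplification of a local perturbation diverges with exponent $d_R$.

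## I. Introduction

Near a continuous phase transition, a few exponents govern the decay of correlations and the divergence of response functions. It is natural to ask whether they also determine how much entropy is associated with each length scale. The answer is not immediate, because entropy depends on correlations of every order. Its leading term for weak correlations, the sum of squared two-point functions, diverges at the Ising critical point in dimensions $d\le4$ [1].

Lima et al. [2] interpreted the Fisher exponent geometrically, through the correlation dimension $d_R=d-\eta$. Building on this, Venegas-Aravena and Oliveira [3] considered a thermodynamic fractal dimension $D$, for which the entropy at scale $r$ behaves as $r^{-D}$. They proposed $D\sim d_R$, $D\sim1/\nu$, and a Lyapunov sum proportional to minus that entropy. They describe these relations as phenomenological.

The closest rigorous results concern sparse or noisy observations. Galicza and Pete [4], with an argument they credit to Garban, showed that the critical planar magnetization in a box of side $n$ can be recovered from a sublattice of mesh $o(n^{7/8})$. The same exponent governs weak random fields [5,6] and noisy observations of the magnetization field [7]. Replica methods for measured lattice models are developed in [8]. These works identify the relevant length. To our knowledge, they do not determine the entropy density at that length.

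Several of our tools are established. They are the entropy formula for random erasures [9], the bounding of conditional covariances by linear estimation [10], and the Ding–Song–Sun inequality [11], which was applied to relaxation times in [12,13]. The new step is to combine the last two. In a sum of squared conditional covariances, we bound one factor entry by entry and the other as a matrix. This removes the critical divergence and gives upper bounds of the correct order.

Section II presents the general relation between entropy and correlations. Section III determines $D$. Section IV discusses dynamical sensitivity and the specific heat, and Section V concludes. The proofs are in Appendices A–D.

## II. General concepts

By a ferromagnet we mean a zero-field Ising model with finite nonnegative pair couplings on a finite graph, or the free infinite-volume state of the nearest-neighbour model on $\mathbb Z^d$. We write $G_{xy}=\langle\sigma_x\sigma_y\rangle$, $G(x)=G_{0x}$, and $|x|$ for the maximum norm. The notation $f\asymp g$ means $cg\le f\le Cg$, with positive constants depending only on $d$.

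The Fisher exponent, when it exists, is defined at $T_c$ by

$$G(x)=|x|^{-(d-2+\eta)+o(1)}. \tag{1}$$

It equals $1/4$ for $d=2$ [14] and $0$ for $d\ge4$ [1]. For $d=3$ one has $G(x)\le C/|x|$, and $0\le\eta\le1/2$ if $\eta$ exists [1].

On the square lattice, take $T/T_c\in[1/2,3/2]$ and put $\rho=|1-T/T_c|^{-1}$, which is the correlation length up to constants. Let $m^+(L)$ be the magnetization at the origin when the spins with $|x|=L$ are fixed to $+1$. The exact solution [14] and near-critical stability [15] give, for $x\neq0$,

$$c|x|^{-1/4}\mathbf 1_{|x|\le\rho}\le G(x)\le C|x|^{-1/4}e^{-c|x|/\rho}\qquad(T\ge T_c), \tag{2}$$

$$G(x)\asymp\min(|x|,\rho)^{-1/4},\qquad m^+(L)\le C\min(L,\rho)^{-1/8}\qquad(T\le T_c). \tag{3}$$

Ding, Song and Sun [11, Theorem 1.1] proved the following for finite ferromagnets. Let $g_y\in[-\infty,\infty]$ and $h_y\in[0,\infty]$ be external fields that are never both infinite at one site. Then

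$$\langle\sigma_x\rangle_{g+h}-\langle\sigma_x\rangle_{g-h}\le\langle\sigma_x\rangle_h-\langle\sigma_x\rangle_{-h}. \tag{4}$$

For finitely supported fields this passes to the infinite-volume limit.

For a finite set $A$ of sites, define the **entropy deficit**

$$\Delta(A)=|A|\ln2-H(\sigma_A),$$

where $H$ is the Shannon entropy. It measures the entropy removed from these spins by correlations of all orders. Nevertheless, it is controlled by the matrix $G_A=(G_{xy})_{x,y\in A}$.

**Theorem 1.** *For every ferromagnet and every finite set $A$,*

$$\frac16\operatorname{Tr}\frac{(G_A-I)^2}{G_A+I}\;\le\;\Delta(A)\;\le\;2\ln2\;\operatorname{Tr}\,(G_A\ln G_A). \tag{5}$$

Since $\operatorname{Tr}(G_A-I)=0$, the last trace is the sum of $\lambda\ln\lambda-\lambda+1$ over the eigenvalues. The two bounds therefore differ by a factor at most $C(1+\ln\lambda_{\max})$, with $C$ universal, whatever the graph or temperature.

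For two spins, $\Delta=\frac12\operatorname{Tr}G_A\ln G_A$ exactly, so the upper constant cannot be less than $1/2$. The upper bound also fails for general spin distributions. The $2^k-1$ nonempty products of $k$ independent fair signs have $G_A=I$ but deficit $(2^k-1-k)\ln2$.

## III. Multiscale thermodynamics: application to the Ising model

Reference [3] does not specify a microscopic observable for the entropy at scale $r$. We use decimation, which keeps only the spins of $r\mathbb Z^d$ for an integer $r\ge1$. More generally, let $S$ contain each site of $r\mathbb Z^d$ independently with probability $p\in(0,1]$. Its density is $u=pr^{-d}$. Define

$$s(r,p)=\lim_{V\uparrow\mathbb Z^d}\frac{\mathbb E\,\Delta(S\cap V)}{|V|},\qquad q(r,p)=\mathbb E\big[\mathbb E(\sigma_0\mid\sigma_{S\setminus0})^2\big], \tag{6}$$

where the limit along cubes exists by subadditivity of entropy. The quantity $q$ is the overlap of two independent equilibrium copies that share the frozen spins.

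Write $s(r)=s(r,1)$. Then $s(1)$ is $\ln2$ minus the thermodynamic entropy per site, and we set

$$D=-\lim_{r\to\infty}\frac{\ln[s(r)/s(1)]}{\ln r}. \tag{7}$$

This is the definition in [3], with entropy ratio $s(r)/s(1)$ and with the prefactor $\omega_0$ treated as a constant, as in the appendix of that paper. Keeping the scale dependence of $\omega_0$ would add $d-1$. Counting entropy per retained spin would subtract $d$.

**Theorem 2.** *Let $T=T_c$. If Eq. (1) holds, then $D$ exists and*

$$D=\frac{d^2}{2-\eta}=\frac{d^2}{d_R-d+2}\quad(2\le d\le4),\qquad D=3d-4\quad(d\ge4). \tag{8}$$

*The result is unconditional for $d\ne3$. For $d=3$, the bound $s(r)\le Cr^{-9/2}$ is unconditional.*

| $d$ | $d_R$ | $1/\nu$ | $D$ |
|---|---|---|---|
| 2 | $7/4$ | $1$ | $16/7$ |
| 3 | $\approx2.96$ | $\approx1.59$ | $\approx4.58$ |
| 4 | $4$ | $2$ | $8$ |
| $\ge5$ | $d$ | $2$ | $3d-4$ |

*Table I. The thermodynamic dimension from Eq. (8). The row $d=3$ uses the estimates of $d_R$ and $\nu$ tabulated in [3].*

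In the plane, $D\,d_R=4$. Neither $D=d_R$ nor $D=1/\nu$ holds under any of the normalizations above.

The planar result can be made much more precise. Introduce the length $\ell=u^{-4/7}$, at which the retained spins begin to resolve the block magnetization. For $p=1$ it equals $r^{8/7}$.

**Theorem 3.** *On the square lattice, uniformly in $r$, $p$ and $T/T_c\in[1/2,3/2]$, the following estimates hold, together with $q\asymp s/u$ in each regime:*

$$s(r,p)\asymp\ell^{-2}\times\begin{cases}1, & \ell\le\rho,\\ (\rho/\ell)^{3/2}, & T>T_c,\ \ r\le\rho\le\ell,\\ (\ell/\rho)^{1/4}, & T<T_c,\ \ \rho\le\ell.\end{cases} \tag{9}$$

*Moreover, at $T_c$ there is a constant $s_*\in(0,\infty)$ such that*

$$\lim_{r\to\infty}r^{16/7}s(r)=s_*. \tag{10}$$

Thus the critical decimated system has a deficit of order one per area $\ell^2$. Its critical window is $|T-T_c|\lesssim r^{-8/7}$, which is narrower than the window $r^{-1}$ suggested by the spacing.

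## IV. Discussion

We first consider how the effective dimension depends on temperature. At fixed large $r$, lowering $T$ toward $T_c$ takes $s(r)$ through three regimes. It decays exponentially in $r$ for $r\gg\rho$, by Eqs. (2) and (B2). It scales as $r^{-4}$ for $\rho^{7/8}\ll r\le\rho$, and as $r^{-16/7}$ for $r\le\rho^{7/8}$.

The decrease of $D$ near $T_c$ proposed in [3] therefore holds on the disordered side. On the ordered side the trend is reversed, since the exponent rises from $2$ to $16/7$.

The retained spins also have a large collective effect. At $T_c$, freezing a density $u$ of spins produces an overlap $q\asymp u^{1/7}$. The overlap per frozen spin diverges as $u^{-6/7}$.

To define Lyapunov exponents we need a differentiable dynamics. We use Eldan's stochastic localization [16], a flow that resolves the spin configuration from large scales to small ones. For a finite set $V$ of $N$ sites, let $m(h)\in\mathbb R^V$ be the magnetization in a field $h$ supported on $V$, and let

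$$dh_t=m(h_t)\,dt+dW_t, \tag{11}$$

where $W$ is a standard Brownian motion in $\mathbb R^V$.

Let $J_t=\partial h_t/\partial h_0$ be the Jacobian at $h_0=0$, with the noise held fixed, as in the parallel coupling of [17]. The logarithms of its singular values are the accumulated finite-time Lyapunov exponents. Independent spins have initial growth rate one, so we define the excess sum per site by

$$\Lambda(t)=N^{-1}\,\mathbb E\ln\det(e^{-t}J_t).$$

**Theorem 4.** *For every ferromagnet, $J_t$ has nonnegative entries, and*

$$\mathbb EJ_t=I+tG_V,\qquad \Lambda(t)=-\frac2N\,\mathrm{KL}\big(\mathrm{law}(h_t)\,\|\,\mathcal N(0,tI)\big), \tag{12}$$

*where KL is relative entropy. On the square lattice let $T_c\le T\le3T_c/2$, $0<t\le1$ and $\ell=t^{-4/7}$. For all sufficiently large squares $V$,*

$$-\Lambda(t)\asymp t^2\min(\ell,\rho)^{3/2}. \tag{13}$$

*In particular, $-\Lambda(r^{-2})\asymp s(r)\asymp r^{-D}$ at $T_c$.*

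The identities (12) follow quickly from known properties of the flow [10,18]. The new content is Eq. (13), which gives a precise form of the entropy–Lyapunov relation postulated in [3].

The sum $\Lambda$ is negative, so the instability must be sought in particular directions. By Eqs. (12) and (2), the mean total amplification of a perturbation at one site is, in the large-volume limit,

$$1+t\sum_xG(x)\asymp1+(\rho/\ell)^{7/4}. \tag{14}$$

It diverges at $T_c$ with exponent $d_R=7/4$. It becomes large when $\rho$ exceeds $\ell$, which is also where the entropy in Eq. (9) reaches its critical form. Geometry, entropy and sensitivity thus have a common crossover.

### A. Insights from the specific heat

Reference [3] models the singular entropy by the multiscale entropy evaluated at $r\sim\rho$. Theorem 3 tests this identification for the decimated system. It gives $s\asymp\rho^{-5/2}$ at $r\approx\rho$ above $T_c$, and $s\asymp\rho^{-9/4}$ at the same spacing below $T_c$. At the crossover $\ell\approx\rho$ it gives $s\asymp\rho^{-2}$.

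All three are much smaller than the singular entropy of the exact solution, which has order $\rho^{-1}\ln\rho$ [14]. The deficit of the spins decimated at the correlation length is therefore too small to account for the logarithmic specific heat.

## V. Conclusions

The two-point function of an Ising ferromagnet determines the entropy deficit of every set of spins up to a logarithmic factor. At the critical point it determines the thermodynamic fractal dimension exactly. In the plane $D=16/7$, the power law has a limiting amplitude, and the same exponent governs the Lyapunov sum of the localization flow.

Some questions remain. The equality for $d=3$ requires the existence of $\eta$. We have not computed $s_*$, and we do not know whether the logarithmic gap in Theorem 1 can be removed. Theorem 4 concerns the flow (11), and makes no claim about chaos in Glauber or Hamiltonian dynamics.

## Appendix A: Entropy and the correlation matrix

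**Revealing one spin.** For a finite set $U$ and distinct sites $x,y\notin U$, put

$$m_x^U=\mathbb E(\sigma_x\mid\sigma_U),\qquad \kappa_{xy}^U=\operatorname{Cov}(\sigma_x,\sigma_y\mid\sigma_U),\qquad v_y^U=1-(m_y^U)^2>0.$$

Since $\sigma_y$ takes two values,

$$m_x^{U\cup y}-m_x^U=\frac{\kappa_{xy}^U}{v_y^U}\,(\sigma_y-m_y^U).$$

The coefficient is half the change in the conditional mean of $\sigma_x$ when $\sigma_y$ is flipped. It is nonnegative by the FKG inequality. It is at most $G_{xy}$ by Eq. (4), with $g$ fixing $\sigma_U$ and $h$ infinite at $y$ and zero elsewhere. Hence

$$0\le\kappa_{xy}^U\le\kappa_{xy}^U/v_y^U\le G_{xy}. \tag{A1}$$

Orthogonality of martingale increments gives

$$\mathbb E(m_x^{U\cup y})^2-\mathbb E(m_x^U)^2=\mathbb E\frac{(\kappa_{xy}^U)^2}{v_y^U}\le G_{xy}\,\mathbb E\kappa_{xy}^U\le G_{xy}^2. \tag{A2}$$

For a third site $z\notin U$, the law of total covariance gives

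$$\mathbb E\kappa_{xy}^{U\cup z}=\mathbb E\kappa_{xy}^U-\mathbb E\frac{\kappa_{xz}^U\kappa_{yz}^U}{v_z^U}\le\mathbb E\kappa_{xy}^U. \tag{A3}$$

**Revealing a random set.** Let $n=|A|$, $G=G_A$ and $K=G-I$. Let $S$ contain each site of $A$ independently with probability $p$. Define

$$Q(p)=\sum_x\mathbb E(m_x^{S\setminus x})^2,\qquad \kappa_{xy}(p)=\mathbb E\kappa_{xy}^{S\setminus\{x,y\}},\qquad B(p)=\sum_{x\ne y}G_{xy}\kappa_{xy}(p).$$

For any set function $f$,

$$\frac{d}{dp}\mathbb Ef(S)=\sum_y\mathbb E[f(S\cup y)-f(S\setminus y)].$$

Together with (A2), this yields

$$Q(0)=0,\qquad 0\le Q'(p)\le B(p). \tag{A4}$$

By (A3), each $\kappa_{xy}(p)$ is nonincreasing, and so is $B(p)$.

The entropy chain rule gives $\Delta(U\cup x)-\Delta(U)=\mathbb E\phi(m_x^U)$, where

$$\phi(m)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}$$

is the deficit of a spin with mean $m$. Since $m^2/2\le\phi(m)\le m^2\ln2$, the same differentiation formula gives

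$$\frac12\int_0^pQ\le\mathbb E\Delta(S)\le\ln2\int_0^pQ. \tag{A5}$$

**Linear estimation.** For $0<p<1$, let $\Gamma=\mathbb E\operatorname{Cov}(\sigma_A\mid S,\sigma_S)$. Revealed spins have zero conditional variance, so

$$\Gamma_{xy}=(1-p)^2\kappa_{xy}(p)\quad(x\ne y),\qquad \operatorname{Tr}\Gamma=(1-p)(n-Q). \tag{A6}$$

The observed vector $(\mathbf 1_{x\in S}\,\sigma_x/p)_x$ equals $\sigma_A$ plus a noise that is uncorrelated with $\sigma_A$ and has covariance $\frac{1-p}{p}I$. The best linear estimator of $\sigma_A$ from this vector has error covariance

$$\Gamma_0=\Big(G^{-1}+\frac p{1-p}I\Big)^{-1}=(1-p)\,G\,(I+pK)^{-1}.$$

Conditional expectation minimizes the mean square error in every direction, so $\Gamma_0-\Gamma$ is positive semidefinite.

Put $\Theta(p)=\operatorname{Tr}K^2(I+pK)^{-1}$. Using $\operatorname{Tr}K=0$, we find

$$\operatorname{Tr}\Gamma_0=(1-p)\,[\,n-p(1-p)\Theta\,],\qquad \operatorname{Tr}K\Gamma_0=(1-p)^2\Theta.$$

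Also $\operatorname{Tr}K\Gamma=(1-p)^2B$ by (A6). The inequalities $\operatorname{Tr}\Gamma\le\operatorname{Tr}\Gamma_0$ and $\operatorname{Tr}G\Gamma\le\operatorname{Tr}G\Gamma_0$ therefore become

$$Q\ge p(1-p)\Theta,\qquad (1-p)B-Q\le(1-p)^2\Theta. \tag{A7}$$

**Proof of Theorem 1.** The function $\Theta$ is convex, and the probability density $6p(1-p)$ has mean $1/2$. By (A5), (A7) and Jensen's inequality,

$$\Delta(A)\ge\frac12\int_0^1p(1-p)\Theta\,dp\ge\frac{\Theta(1/2)}{12}=\frac16\operatorname{Tr}\frac{K^2}{G+I}.$$

For the upper bound, let $R(p)=\int_0^pB$. Then $R\ge Q$ by (A4), and $R$ is concave because $B$ is nonincreasing. By (A7),

$$[(1-p)R]'=(1-p)B-R\le(1-p)^2\Theta.$$

Consequently

$$\int_0^1Q\le\int_0^1R\le R(\tfrac12)\le2\int_0^{1/2}(1-p)^2\Theta\,dp\le2\int_0^1(1-p)\Theta\,dp.$$

For an eigenvalue $k>-1$ of $K$,

$$\int_0^1\frac{(1-p)k^2}{1+pk}\,dp=(1+k)\ln(1+k)-k.$$

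Hence $\int_0^1Q\le2\operatorname{Tr}G\ln G$, and (A5) completes the proof. ∎

We record one further consequence. The eigenvalues of $\Gamma_0$ are at most $(1-p)/p$. Testing $\Gamma$ on the constant vector gives $\sum_{x\ne y}\kappa_{xy}(p)\le n/[p(1-p)]$. We use this for $p\le1/2$ and monotonicity for $p>1/2$, obtaining

$$\sum_{x\ne y}\kappa_{xy}(p)\le\frac{4n}{p}\qquad(0<p\le1). \tag{A8}$$

## Appendix B: Scaling exponents

Apply Appendix A to $A=V\cap r\mathbb Z^d$. As the cube $V$ grows, $Q(p)/|A|\to q(r,p)$. Indeed, enlarging the conditioning set increases the second moment of a conditional mean, and martingale convergence applies at sites far from the boundary. Since $q$ increases with $p$, Eq. (A5) gives

$$\tfrac14\,u\,q(r,p/2)\le s(r,p)\le(\ln2)\,u\,q(r,p). \tag{B1}$$

It therefore suffices to estimate $q$.

**Upper bound.** For $j\ge0$, let $L_j=2^jr$, and let $g_j$ be the maximum of $G(y)$ on the shell $L_j\le|y|<2L_j$. This shell contains at most $4^d2^{jd}$ sites of $r\mathbb Z^d$. By (A1) and (A8), pairs at these separations contribute at most

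$$g_j\min\big(4^d2^{jd}g_j,\;4/p\big)$$

to $B(p)/n$. We integrate (A4), using $\int_0^p\min(b,4/v)\,dv\le8\ln(1+bp/4)$, and obtain

$$q\le8\sum_{j\ge0}g_j\ln\big(1+4^{d-1}uL_j^dg_j\big). \tag{B2}$$

**Lower bound.** For $L\ge r$, put

$$F=\sum_{y\in S,\ 0<|y|\le L}\sigma_y,\qquad X_L=p\sum_{y\in r\mathbb Z^d,\ 0<|y|\le L}G(y).$$

Then $\mathbb E\sigma_0F=X_L$ and $\mathbb EF^2\le3^duL^d(1+X_{2L})$. Since $F$ is a function of the revealed spins, the Cauchy–Schwarz inequality gives

$$q\ge\frac{X_L^2}{3^duL^d(1+X_{2L})}. \tag{B3}$$

**Power laws.** Suppose that $G(x)\le C|x|^{-a}$ with $0<a<d$. Put $\ell=u^{-1/(d-a)}$, so that $\ell\ge r$. In (B2), the terms with $L_j>\ell$ sum to at most $C\ell^{-a}=Cu\ell^{d-2a}$. For the other terms we use $\ln(1+z)\le z$. Thus

$$q\le Cu\,(\ell^{d-2a}+r^{d-2a}), \tag{B4}$$

with an additional factor $\ln(2\ell/r)$ when $2a=d$.

For $r\le L\le\ell$, the same assumption gives $X_{2L}\le CuL^{d-a}\le C$. If also $G(x)\ge c|x|^{-b}$ for $0<|x|\le L$, with $b>0$, then $X_L\ge cuL^{d-b}$. Hence

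$$q\ge cuL^{d-2b}. \tag{B5}$$

In these two bounds the constants also depend on the assumed power-law bounds.

**Proof of Theorem 2.** Put $a_0=d-2+\eta$. Under Eq. (1) we may take $a=a_0-\varepsilon$ and $b=a_0+\varepsilon$ for any small $\varepsilon>0$. Use (B4), and use (B5) with both $L=r$ and $L=\ell$. Applying (B1) at $p=1$ and letting $\varepsilon\to0$ gives

$$D=\min\Big\{\frac{d^2}{d-a_0},\;d+2a_0\Big\}.$$

The first entry attains the minimum exactly when $a_0\le d/2$. The bounds on $\eta$ recalled in Section II now give Eq. (8). For $d=3$, taking $a=1$ in (B4) gives $s(r)\le Cr^{-9/2}$. ∎

**Proof of Eq. (9).** Take $d=2$ and $a=b=1/4$, so that $\ell=u^{-4/7}$.

Let $T\ge T_c$ and $r\le\rho$. Equation (B4) gives $q\le Cu\ell^{3/2}$. Inserting the exponential factor of Eq. (2) into (B2) gives

$$q\le Cu\sum_jL_j^{3/2}e^{-2cL_j/\rho}\le Cu\rho^{3/2}.$$

Equation (B5) with $L=\min(\ell,\rho)$ gives the matching lower bound. Thus $q\asymp u\min(\ell,\rho)^{3/2}$.

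Now let $T\le T_c$. By Eq. (3),

$$X_\ell\asymp X_{2\ell}\asymp u\ell^2\min(\ell,\rho)^{-1/4}\ge1.$$

So (B3) gives $q\ge c\min(\ell,\rho)^{-1/4}$.

For the upper bound, put $L=\lceil\min(\ell,\rho)\rceil$ and additionally reveal all spins with $|y|=L$. This can only increase $q$, and by the Markov property it makes the exterior spins irrelevant. Given the boundary alone, the magnetization at the origin has absolute value at most $m^+(L)$. Adding the interior revealed spins one at a time and using (A2), we get

$$q\le m^+(L)^2+p\sum_{y\in r\mathbb Z^2,\ 0<|y|<L}G(y)^2\le CL^{-1/4}+CuL^{3/2}\le CL^{-1/4}.$$

Thus $q\asymp\min(\ell,\rho)^{-1/4}$. In both cases, halving $p$ changes these estimates only by a constant factor. Equation (B1) therefore gives $s\asymp uq$ and Eq. (9). ∎

## Appendix C: The limiting amplitude

Let $d=2$, $T=T_c$ and $p=1$. Fix $M\ge1$ and put

$$\ell=r^{8/7},\qquad \delta=r/\ell=r^{-1/7},\qquad n=\lfloor M/\delta\rfloor,\qquad A=r\{1,\dots,n\}^2.$$

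We show that $\Delta(A)$ approximates the bulk deficit and converges as $r\to\infty$.

**Boundary error.** Let $P_x$ be the lexicographic past of $x$ in $r\mathbb Z^2$. Put $m=\mathbb E(\sigma_x\mid\sigma_{P_x})$ and $m'=\mathbb E(\sigma_x\mid\sigma_{P_x\cap A})$. The chain rule for stationary fields gives $r^2s(r)=\mathbb E\phi(m)$, while $\Delta(A)=\sum_{x\in A}\mathbb E\phi(m')$.

Both means have absolute value at most $\tanh(4\beta_c)$, where $\beta_c$ is the critical coupling. On this interval $\phi''$ is bounded. Since $m'$ is a conditional expectation of $m$,

$$0\le\mathbb E\phi(m)-\mathbb E\phi(m')\le C\,\mathbb E(m-m')^2.$$

Let $R_x$ be the distance from $x$ to $r\mathbb Z^2\setminus A$. The two conditionings fix the same spins strictly inside the square of radius $R_x$ about $x$. By the Markov property and monotonicity, $m$ and $m'$ both lie between the magnetizations for minus and plus boundary conditions on that square, with those spins fixed. Equations (4) and (3) give

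$$|m-m'|\le2m^+(R_x)\le CR_x^{-1/8}.$$

Summing over $x\in A$,

$$0\le n^2r^2s(r)-\Delta(A)\le Cr^{-1/4}n^{7/4}\le CM^{7/4}. \tag{C1}$$

**Convergence in a box.** For independent fair signs $\omega_x$, the density of $\sigma_A$ relative to the uniform law is

$$Z_r=\sum_{E\subset A}\Big\langle\prod_{x\in E}\sigma_x\Big\rangle\prod_{x\in E}\omega_x,$$

and $\Delta(A)=\mathbb E[Z_r\ln Z_r]$.

Divide distances by $\ell$, so that the sites of $A$ label cells of side $\delta$ in $[0,M]^2$. Let $\psi_{r,k}(z_1,\dots,z_k)$ be $\delta^{-k}=\ell^{k/8}$ times the correlation of the corresponding $k$ spins. Set it to zero unless the points lie in $k$ distinct cells.

We use the following case of [5, Theorem 2.3]. If $\psi_{r,k}$ converges in $L^2$ for every $k$, and the tails of $\sum_k\|\psi_{r,k}\|_2^2/k!$ tend to zero uniformly in $r$, then $Z_r$ converges in distribution.

For odd $k$ the kernels vanish. For even $k$ they converge almost everywhere, because the full-plane critical correlations, multiplied by $\ell^{k/8}$, converge locally uniformly at distinct rescaled points [19,20].

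To dominate them, surround each spin by a plus boundary at half the distance to the nearest other spin of the set. Griffiths' inequality and Eq. (3) give

$$0\le\psi_{r,k}(z)\le C^k\prod_{i=1}^kd_i^{-1/8},\qquad d_i=\min_{j\ne i}|z_i-z_j|.$$

Passing from sites to points of their cells only changes $C$, because it increases distances by at most a factor two. The nearest-neighbour integral bound of [21, Lemma 3.10], after rescaling, states that

$$\int_{([0,M]^2)^k}\prod_id_i^{-1/4}\,dz\le C_M^k\,k^{k/8}.$$

Dominated convergence now gives convergence in $L^2$. Moreover, after enlarging $C_M$,

$$\|\psi_{r,k}\|_2^2/k!\le C_M^kk^{k/8}/k!,$$

which is summable in $k$ and independent of $r$.

Thus $Z_r$ converges in distribution and $\sup_r\mathbb EZ_r^2<\infty$. The variables $Z_r\ln Z_r$ are uniformly integrable, so $\Delta(A)$ converges for each fixed $M$.

**Proof of Eq. (10).** We have $n^2r^2/r^{16/7}\to M^2$. By (C1), the upper and lower limits of $r^{16/7}s(r)$ differ by at most $CM^{-1/4}$. Letting $M\to\infty$ shows that the limit exists. It is positive and finite by Eq. (9). ∎

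## Appendix D: The Lyapunov sum

We use the standard representation of the flow [10,16]. Started from $h_0$, the process (11) has the law of $h_0+t\sigma_V+B_t$, where $\sigma$ is sampled in the field $h_0$ and $B$ is an independent Brownian motion. Given the observations up to time $t$, the spins have the Ising law in the field $h_t$. If $\Gamma_t$ is their conditional covariance matrix, then $dm(h_t)=\Gamma_t\,dW_t$.

**The identities.** Differentiating Eq. (11) with respect to $h_0$ gives $\dot J_t=\Gamma_tJ_t$ with $J_0=I$. The entries of $\Gamma_t$ are nonnegative by FKG, and hence so are those of $J_t$. The representation gives $\mathbb Eh_t=h_0+t\,m(h_0)$. Since $\Gamma_t$ is bounded, we may differentiate under the expectation at $h_0=0$, obtaining $\mathbb EJ_t=I+tG_V$.

From now on $h_0=0$. Put $q_V(t)=N^{-1}\mathbb E\|m(h_t)\|_2^2$. Liouville's formula and $\operatorname{Tr}\Gamma_t=N-\|m(h_t)\|_2^2$ give

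$$\Lambda(t)=-\int_0^tq_V(v)\,dv. \tag{D1}$$

The density of $h_t$ relative to $\mathcal N(0,tI)$ is $Y_t=e^{-Nt/2}\langle e^{h_t\cdot\sigma}\rangle$. By Itô's formula,

$$d\ln Y_t=m(h_t)\cdot dW_t+\tfrac12\|m(h_t)\|_2^2\,dt.$$

Taking expectations proves the second identity in Eq. (12).

**The estimate.** The argument for (A1), now with the finite field $g=h_t$, gives $0\le(\Gamma_t)_{xy}\le G_{xy}$. Therefore

$$q_V'(t)=\frac1N\,\mathbb E\operatorname{Tr}\Gamma_t^2\le1+\frac1N\sum_{x\ne y}G_{xy}\,\mathbb E(\Gamma_t)_{xy}.$$

Estimating $\sum_x\sigma_x$ by $\sum_xh_t(x)/t$ shows that $\sum_{x,y}\mathbb E(\Gamma_t)_{xy}\le N/t$. These are the inputs used for (B2). That bound thus holds for $q_V(t)$, with $r=1$, $u=t$ and an additional term $t$. By Eq. (2),

$$q_V(t)\le Ct\min(\ell,\rho)^{3/2}.$$

For the lower bound, let $L=\min(\ell,\rho)$ and let $x$ be at distance more than $L$ from the boundary of $V$. Take $F=\sum_{0<|y-x|\le L}h_t(y)$. By Eq. (2),

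$$\mathbb E\sigma_xF\ge ctL^{7/4},\qquad \mathbb EF^2\le CtL^2(1+tL^{7/4})\le CtL^2.$$

The Cauchy–Schwarz inequality gives $\mathbb E\,m_x(h_t)^2\ge ctL^{3/2}$. In a sufficiently large square at least half the sites qualify, so $q_V(t)\asymp t\min(\ell,\rho)^{3/2}$.

Since $q_V$ is nondecreasing, Eq. (D1) gives

$$\tfrac t2\,q_V(t/2)\le-\Lambda(t)\le t\,q_V(t).$$

This proves Eq. (13), and with Eq. (9) it completes the proof of Theorem 4. ∎
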